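\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\CC}{\mathbf C}
\newcommand{\MM}{\mathcal M}
\newcommand{\EE}{\mathbb E}
\newcommand{\mom}{\mathfrak m}
\newcommand{\ee}{\varepsilon}
\newcommand{\Ss}{\mathsf S}
\newcommand{\iu}{\mathrm i}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{Polynomials in free $R$-diagonal elements:\\ infinite divisibility, spectrum and Brown measure}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

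\begin{abstract}
Kitagawa, Popa and Zhong proved that a homogeneous polynomial in bounded, free, freely infinitely divisible $R$-diagonal elements stays in that class, and hence that its Brown measure is supported on its whole spectrum. We extend the first statement to unbounded elements and to a larger class of polynomials. From the second we remove both homogeneity and infinite divisibility: support and spectrum coincide for every matrix-valued Laurent polynomial in bounded free $R$-diagonal elements if and only if they coincide for each generator. This covers the group algebra of a free group. For an arbitrary polynomial in log-integrable freely infinitely divisible $R$-diagonal elements, we determine the support and show that, apart from one possible atom, the Brown measure is equivalent to Lebesgue measure on it.
\end{abstract}

\tableofcontents

\section{Introduction}

The Brown measure $\mu_T$ of an operator in a tracial von Neumann algebra \cite{Br} is carried by $\spec(T)$, but its support can be smaller. The $R$-diagonal elements of Nica and Speicher already show this. By a theorem of Haagerup and Larsen \cite{HL}, the two sets agree for a bounded $R$-diagonal $X$ exactly when $X$ is invertible or $\mom_{-2}(X)=\tau(|X|^{-2})$ is infinite.

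Kitagawa, Popa and Zhong \cite{KPZ} showed that $\mom_{-2}(X)=\infty$ when the $R$-diagonal element $X$ is freely infinitely divisible. They also showed that homogeneous polynomials in bounded free elements of this class remain in the class. Support and spectrum therefore coincide for such polynomials. For general polynomials the known results concern Gaussian inputs. Miyagawa \cite{Mi} described the spectra of circular polynomials through the $L^2$ norm of the resolvent. Collins, Kitagawa, Miyagawa, Yuan and Zhong \cite{CKMYZ} proved $\supp(\mu_T)=\spec(T)$ for scalar polynomials in free semicircular elements, and absolute continuity for nonconstant polynomials in circular elements without adjoints. Sums with one $R$-diagonal summand are treated in \cite{BKZ}, and the spectral radius of Haar unitary pencils in \cite{JRR}.

This paper treats polynomials in general $R$-diagonal elements. Our polynomials never involve adjoints. The first result removes boundedness from the stability theorem of \cite{KPZ} and weakens homogeneity; see Theorem~\ref{thm:fid}.

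\begin{theorem}
Let $P$ be a noncommutative polynomial with $P(0)=0$. Suppose that no nonempty proper prefix of a monomial of $P$ lies in the subgroup of the free group generated by the monomials of $P$. Then $P$ maps $*$-free, freely infinitely divisible $R$-diagonal elements, bounded or not, to a freely infinitely divisible $R$-diagonal element.
\end{theorem}

Some restriction on $P$ is needed here. Our main result shows that the equality of support and spectrum needs no restriction on $P$, and it gives the exact hypothesis on the inputs; see Theorem~\ref{thm:spec}.

\begin{theorem}
Let $X_1,\dots,X_N$ be bounded, $*$-free and $R$-diagonal. The equality $\supp(\mu_T)=\spec(T)$ holds for every square matrix $T$ of polynomials in the $X_j$, and in those inverses $X_j^{-1}$ that are bounded, if and only if it holds for each $X_j$. In particular, it holds when each $X_j$ is freely infinitely divisible or a Haar unitary.
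\end{theorem}

For unbounded elements the support is no longer the spectrum in general. It can still be computed, and it depends on the inputs only through their second moments; see Theorem~\ref{thm:ac}.

\begin{theorem}
Let $X_1,\dots,X_N\in\log^+(\MM)$ be nonzero, $*$-free, freely infinitely divisible $R$-diagonal elements, and let $P$ be a polynomial involving all $N$ variables. Then $\supp(\mu_{P(X)})$ is an explicit set $K_P$, which is all of $\CC$ if and only if some $X_j$ has infinite second moment. Away from the point $P(0)$, the Brown measure is equivalent to Lebesgue measure on $K_P$. If all $X_j$ are injective, there is no atom at $P(0)$.
\end{theorem}

We do not prove that the prefix condition in the first theorem is necessary. Property (H) of \cite{KPZ} is obtained only for polynomials satisfying that condition.

The proof of the first theorem adapts the cumulant and Fock space argument of \cite[Section 4]{KPZ}. For the other two we linearize, split the pencil into irreducible blocks, and show that a harmonic potential forces invertibility. This outline is also that of \cite{CKMYZ}, where the blocks satisfy a quadratic Dyson equation. Here that equation is replaced by operator-valued subordination \cite{Vo}. The new ingredients are a Harnack inequality for irreducible pencils (Proposition~\ref{prop:harnack}) and an exact formula for the inverse of the complex Hessian of the regularized potential (Lemma~\ref{lem:levi}). The upper bound on the density uses a matrix analogue of Vontobel's concavity of the Bethe entropy \cite{Von}.

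\subsection*{Organization of the paper}
Section~\ref{sec:prelim} lists the results we use, and Section~\ref{sec:fid} proves the stability theorem. Section~\ref{sec:pencil} contains the estimates for linear pencils. They are applied to polynomials in Section~\ref{sec:support}.

\section{Preliminaries}\label{sec:prelim}

Let $(\MM,\tau)$ be a tracial $W^*$-probability space, enlarged when necessary, and let $\widetilde\MM$ be its algebra of affiliated operators. Put $\mom_p(X)=\tau(|X|^p)$, with $\mom_{-2}(X)=\infty$ if $\ker X\ne0$. We write $\Tr$ for the unnormalized trace on $M_d=M_d(\CC)$ and $\EE=\mathrm{id}\otimes\tau$. For a word $w=j_1\cdots j_m$ we put $X_w=X_{j_1}\cdots X_{j_m}$, and likewise for other tuples.

\subsection{Brown measure and $R$-diagonal elements}

We use the following facts from \cite{Br,HS}. The operators with $\tau(\log^+|T|)<\infty$ form an algebra $\log^+(\MM)$, on which $\Delta(T)=\exp\tau(\log|T|)$ is multiplicative. The Brown measure satisfies $\log\Delta(T-\lambda)=\int\log|z-\lambda|\,d\mu_T(z)$ for all $\lambda$, and
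\begin{equation}\label{eq:weyl}
\int|z|^{2m}\,d\mu_T(z)\le\|T^m\|_2^2 .
\end{equation}
For a block triangular operator, $\log\Delta$ and the Brown measure are the trace-weighted averages of those of the diagonal blocks. Since $\MM$ is finite, a bounded block triangular operator is invertible if and only if its diagonal blocks are.

A $*$-free family of $R$-diagonal elements is always realized as $X_j=u_jh_j$, where the Haar unitaries $u_j$ and the operators $h_j\ge0$ are all $*$-free. If $u$ is a Haar unitary $*$-free from $T$, then $T$ is $R$-diagonal if and only if $uT$ and $T$ have the same $*$-distribution. For bounded $T$, this holds if and only if the only nonzero $*$-cumulants are the alternating ones of even length \cite{NS,HS}.

\begin{theorem}[\cite{HL,HS}]\label{thm:HL}
Let $X\in\log^+(\MM)$ be $R$-diagonal. Then $\mu_X$ is rotation invariant, $\mu_X(\{0\})=\tau(\ker X)$, and its support is the annulus with radii $\mom_{-2}(X)^{-1/2}$ and $\mom_2(X)^{1/2}$. For bounded $X$, $\supp(\mu_X)=\spec(X)$ if and only if $X$ is invertible or $\mom_{-2}(X)=\infty$.
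\end{theorem}

\begin{theorem}[{\cite[Theorem 3.2, Proposition 5.2]{KPZ}}]\label{thm:KPZ}
An $R$-diagonal element $X$ is freely infinitely divisible if and only if the symmetrized law $\widetilde\mu_{|X|}$ is. In that case $\mom_{-2}(X)=\infty$.
\end{theorem}

For bounded $X$, the alternating cumulants are the even cumulants of $\widetilde\mu_{|X|}$. By \cite[Theorem 13.16]{NS}, free infinite divisibility then means that
\begin{equation}\label{eq:LK}
\kappa_{2n}(X^*,X,\dots,X^*,X)=\int s^{n-1}\,d\sigma(s),\qquad n\ge1,
\end{equation}
for a finite, compactly supported positive measure $\sigma$ on $[0,\infty)$.

\subsection{Subordination, a norm inequality, and truncation}

\begin{theorem}[\cite{Vo}]\label{thm:sub}
Let $x,y$ be bounded self-adjoint elements of a tracial $W^*$-probability space, free over a von Neumann subalgebra $\mathcal B$. For $b\in\mathcal B$ with $\Im b>0$ there is $\omega\in\mathcal B$ with $\Im\omega>0$ such that the conditional expectation of $(b-x-y)^{-1}$ onto $W^*(\mathcal B,x)$ is $(\omega-x)^{-1}$.
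\end{theorem}

\begin{lemma}[see \cite{RX}]\label{lem:haag}
Let $\MM_i$ be free von Neumann subalgebras, and let $y_{i,k}\in\MM_i$ be centered, with $\|y_{i,k}\|\le C\|y_{i,k}\|_2$. The products $y_{i_1,1}\cdots y_{i_m,m}$ with distinct consecutive indices $i_k$ are orthogonal. Every linear combination $y$ of them satisfies $\|y\|\le(2m+1)C\|y\|_2$.
\end{lemma}

For $n\ge1$ we call $X_j^{(n)}=u_j\min(h_j,n)$ the truncation of $X_j$.

\begin{lemma}\label{lem:trunc}
Let $B(\lambda)$ be a square matrix of polynomials in $X_j\in\log^+(\MM)$, with coefficients holomorphic in $\lambda$. Let $B_n(\lambda)$ be obtained by truncating the $X_j$. For $\ee>0$,
\[
\Tr\EE\log(B_n^*B_n+\ee^2)\longrightarrow\Tr\EE\log(B^*B+\ee^2)
\]
locally uniformly. These functions are subharmonic, and so is $\log\Delta(B(\lambda))$ unless it is identically $-\infty$.
\end{lemma}

\begin{proof}
For bounded $B$, differentiation gives
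\begin{equation}\label{eq:psh}
\partial\bar\partial\,\Tr\EE\log(B^*B+\ee^2)=\ee^2\Tr\EE\big[B'(B^*B+\ee^2)^{-1}B'^*(BB^*+\ee^2)^{-1}\big]\ge0 .
\end{equation}
The rank of $B-B_n$ is at most some $\delta_n\to0$. By the sum and product inequalities for singular numbers \cite{FK}, those of $B$ and all $B_n$ are bounded, locally in $\lambda$, by one decreasing function $g$ with $\log^+g$ integrable. The two traces therefore differ by at most $\int_0^{\delta_n}\log(1+g^2/\ee^2)$. Finally, the traces decrease as $\ee\downarrow0$.
\end{proof}

\section{Polynomials of freely infinitely divisible $R$-diagonal elements}\label{sec:fid}

\begin{definition}
Let $P=\sum_w\gamma_wx_w$ have no constant term. Let $H_P$ be the subgroup of the free group on $x_1,\dots,x_N$ generated by the $x_w$ with $\gamma_w\neq0$. We call $P$ \emph{group-homogeneous} if no nonempty proper prefix of such an $x_w$ belongs to $H_P$.
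\end{definition}

Suppose that $P$ is homogeneous of degree $m>0$ for some positive weights on the variables. The elements of $H_P$ have degree in $m\mathbf Z$, so $P$ is group-homogeneous. The polynomial $x_1+x_2x_1x_2$ admits no such weights. It is still group-homogeneous, because the exponent sum of $x_2$ is even on $H_P$.

\begin{theorem}\label{thm:fid}
Let $P$ be group-homogeneous, and let $X_1,\dots,X_N\in\widetilde\MM$ be $*$-free and $R$-diagonal. Then $T=P(X)$ is $R$-diagonal. If all $X_j$ are freely infinitely divisible, so is $T$.
\end{theorem}

\begin{proof}
Assume first that the $X_j$ are bounded. Clearly $\tau(T)=0$. Consider a cumulant with at least two arguments, each of the form $X_w$ or $X_w^*$ with $\gamma_w\ne0$. By \cite[Theorem 11.12]{NS}, it is the sum of $\kappa_\pi$ over the noncrossing partitions $\pi$ of the letters that connect all the arguments. If $\kappa_\pi\neq0$, each block alternates cyclically between one $X_j$ and its adjoint.

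Let $b$ be the last letter of an argument, and let $b'$ be the cyclically next element of its block. The arc strictly between them is a union of blocks. Reading $X_j^*$ as $x_j^{-1}$, it therefore spells the identity of the free group. The arc consists of whole arguments followed by a proper prefix of an argument. That prefix lies in $H_P$, so it is empty. For an argument $X_w^*$ we use here that a suffix of $x_w$ lies in $H_P$ exactly when the complementary prefix does. The arc is now a union of arguments and of blocks, and it does not contain $b$. By connectedness it is empty.

Thus $\pi$ joins the last letter of each argument to the first letter of the next, cyclically. The arguments must then alternate, so $T$ is $R$-diagonal. Conversely, a partition that makes these joins, even omitting the one from the last argument to the first, connects all the arguments.

Now let $X_j$ satisfy \eqref{eq:LK} with the measure $\sigma_j$. Put $\mathcal H=\bigoplus_j(L^2(\sigma_j)e_j\oplus L^2(\sigma_j)f_j)$. Let $m_j$ send $\phi(s)e_j$ to $\sqrt s\,\phi(s)f_j$ and vanish on the other summands. On the full Fock space of $\mathcal H$, with vacuum $\Omega$, set
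\[
Y_j=l(f_j)+\Lambda(m_j)+l(e_j)^*,
\]
where $l$ denotes creation and $\Lambda(m_j)$ applies $m_j$ to the first tensor factor and kills $\Omega$. Expand a vacuum moment of the $Y_j,Y_j^*$. Its nonzero terms are the numbers $\kappa_\pi$ for the $X_j$: the least element of each block is an annihilation, the greatest is a creation, and the others are $\Lambda$-terms. Two adjacent letters share a block exactly when the left one is not a creation and the right one is not an annihilation.

In the expansion of $\sum\gamma_wY_w$, let $B_0$ be the sum of the terms whose first factor is not an annihilation. Let $B$ be the sum of those among them whose last factor is not a creation. The description of the partitions above gives
\[
\kappa_{2n}(T^*,T,\dots,T^*,T)=\langle(BB^*)^{n-1}B_0\Omega,B_0\Omega\rangle .
\]
By the spectral theorem, $T$ satisfies \eqref{eq:LK}.

In the unbounded case, take compactly supported symmetric laws converging weakly to $\widetilde\mu_{|X_j|}$. If $\widetilde\mu_{|X_j|}$ is freely infinitely divisible, choose them so too, by restricting its free generating measure to $[-n,n]$. Realize $h_j$ and the approximating moduli as quantile functions of one uniformly distributed element. This gives bounded $*$-free $R$-diagonal families converging to $X$ in measure. Sums and products are continuous in measure, so the corresponding values $T_n$ of $P$ converge to $T$ in measure.

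The entries of the resolvent at $\iu$ of $\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$ generate $W^*(T)$. By the resolvent identity, they are bounded $L^2$-limits of the corresponding entries for $T_n$. The same holds for $uT$, where $u$ is a Haar unitary $*$-free from everything else. Hence $uT$ and $T$ have the same $*$-distribution, and $T$ is $R$-diagonal. Also $\widetilde\mu_{|T_n|}\to\widetilde\mu_{|T|}$. Weak limits of freely infinitely divisible laws are freely infinitely divisible, so Theorem~\ref{thm:KPZ} completes the proof.
\end{proof}

\begin{remark}
The hypothesis on $P$ cannot be dropped. For standard free circular elements, the alternating cumulants of $c_1+c_1c_2$ are the cumulants of $|1+c_2|^2$. They begin with $2,3,4$. Since $3^2>2\cdot4$, \eqref{eq:LK} fails.
\end{remark}

\section{Linear pencils of $R$-diagonal elements}\label{sec:pencil}

Let $X_0,\dots,X_N$ be nonzero, $*$-free and $R$-diagonal, with $X_0$ a Haar unitary. Put
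\[
I=\{i\colon\mom_{-2}(X_i)<\infty\},
\]
so that $0\in I$. \emph{In this section each $X_i$ is replaced by $X_i^{(n)}$, and the constants $c,C>0$ depend on neither $n$ nor $\ee$.} Truncation does not change $X_0$, $I$ or the kernels. For bounded elements and large $n$ it changes nothing. Let $\nu_i$ be the law of $|X_i^{(n)}|^2$, and let $\nu_i^\infty$ be the law before truncation.

\subsection{The subordination equations}

The function $\ell_i(x)=\int\frac{xs}{1+xs}\,d\nu_i(s)$ maps $[0,\infty)$ increasingly onto $[0,\bar p_i)$, where $\bar p_i=1-\nu_i(\{0\})$. For $p=\ell_i(x)$ put
\[
\Ss_i(p)=\frac{x(1-p)}p,\qquad\theta_i(p)=p(1-p)\Ss_i(p)=x(1-p)^2,\qquad\psi_i(p)=\frac{\theta_i(p)}p .
\]
These functions are analytic near $[0,\bar p_i)$, and $\Ss_i(p)$ is the $S$-transform of $\nu_i$ at $-p$. Let $\mathrm{Var}$ be the variance of $xs/(1+xs)$ under $\nu_i$. Since $x\ell_i'(x)=p(1-p)-\mathrm{Var}$,
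\begin{equation}\label{eq:logS}
(\log\Ss_i)'(p)=\frac1{x\ell_i'(x)}-\frac1{p(1-p)}\ge\frac{\mathrm{Var}}{p^2}.
\end{equation}
Thus $\Ss_i$ is nondecreasing, with end values $1/\mom_2(X_i)$ and $\mom_{-2}(X_i)$. Also $\Ss_0=1$.

For $A=(A_0,\dots,A_N)\in M_d^{N+1}$ let $L=L_A=\sum_iA_i\otimes X_i$ and $\Phi_\ee(A)=\Tr\EE\log(L^*L+\ee^2)$. For $\ee>0$ define
\[
V=\ee\EE(LL^*+\ee^2)^{-1},\quad W=\ee\EE(L^*L+\ee^2)^{-1},\quad G_i=\EE\big[X_iL^*(LL^*+\ee^2)^{-1}\big].
\]
Then $0<V,W\le1/\ee$. We put $v=\Tr V=\Tr W=\frac12\partial_\ee\Phi_\ee$. By traciality,
\begin{equation}\label{eq:res}
\sum_iA_iG_i=1-\ee V,\qquad\sum_iG_iA_i=1-\ee W .
\end{equation}
We normalize by setting
\[
a_i=V^{1/2}A_iW^{1/2},\quad g_i=W^{-1/2}G_iV^{-1/2},\quad p_i=a_ig_i,\quad p_i'=g_ia_i .
\]
Thus $\sum p_i=1-\ee V$ and $\sum p_i'=1-\ee W$.

\begin{lemma}\label{lem:sub}
There are positive definite $\alpha_i,\beta_i\in M_d$ such that
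\begin{equation}\label{eq:VW}
V=\int(\alpha_i+sA_i\beta_i^{-1}A_i^*)^{-1}d\nu_i(s),\qquad W=\int(\beta_i+sA_i^*\alpha_i^{-1}A_i)^{-1}d\nu_i(s).
\end{equation}
With $\Sigma_i=V^{-1}-\alpha_i$ and $\Sigma_i'=W^{-1}-\beta_i$, we have $p_i=V^{1/2}\Sigma_iV^{1/2}$ and $p_i'=W^{1/2}\Sigma_i'W^{1/2}$. These two Hermitian matrices have the same eigenvalues, all in $[0,\bar p_i)$. Moreover,
\begin{gather}
WA_i^*V=G_i\psi_i(A_iG_i),\label{eq:dyson}\\
a_ia_i^*=\theta_i(p_i),\qquad a_i^*a_i=\theta_i(p_i'),\qquad p_ia_i=a_ip_i',\qquad\beta_i=\ee+\sum_{j\ne i}\Sigma_j'.\label{eq:norm}
\end{gather}
\end{lemma}

\begin{proof}
The operators $\mathcal L_i=\left(\begin{smallmatrix}0&A_i\otimes X_i\\A_i^*\otimes X_i^*&0\end{smallmatrix}\right)$ are free over $M_{2d}$. Apply Theorem~\ref{thm:sub} to $\mathcal L_i$ and the sum of the others, with $b=\iu\ee$. Let $J=\mathrm{diag}(1,-1)$. Conjugation by $J$, combined with the automorphism $X\mapsto-X$, fixes every $\mathcal L_j$. Hence $J\omega J=\omega$. The resolvent $\mathcal R$ satisfies $\mathcal R^*=-J\mathcal RJ$, so $\omega^*=-J\omega J$. Therefore $\omega=\iu\,\mathrm{diag}(\alpha_i,\beta_i)$ with $\alpha_i,\beta_i>0$.

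Drop the index $i$ and put $Y=\alpha^{-1/2}A\beta^{-1/2}$. Inverting $\omega-\mathcal L_i$ gives
\begin{gather*}
V=\alpha^{-1/2}(1-\ell(YY^*))\alpha^{-1/2},\qquad W=\beta^{-1/2}(1-\ell(Y^*Y))\beta^{-1/2},\\
G=\beta^{-1/2}Y^*\Big(\int s(1+sYY^*)^{-1}d\nu(s)\Big)\alpha^{-1/2}.
\end{gather*}
For the last formula, note that $X_i\in W^*(M_{2d},\mathcal L_i)$ if $A_i\neq0$, while $G_i=0$ by freeness if $A_i=0$. These formulas give \eqref{eq:VW} and
\[
AG=\alpha^{1/2}\ell(YY^*)\alpha^{-1/2}=1-\alpha V,\qquad GA=\beta^{-1/2}\ell(Y^*Y)\beta^{1/2}=1-W\beta .
\]
The claims about $p_i$ and $p_i'$ follow. Both sides of \eqref{eq:dyson} equal $\beta^{-1/2}Y^*(1-\ell(YY^*))^2\alpha^{-1/2}$. In normalized form \eqref{eq:dyson} reads $a^*=g\psi(ag)$, which together with \eqref{eq:res} gives \eqref{eq:norm}.
\end{proof}

\subsection{A Harnack inequality}

We call $A$ \emph{admissible} if $\sum_{i\in I}A_i=1$ and the $A_i$ have no common invariant subspace other than $0$ and $\CC^d$. We write $\ev_k$ for the $k$-th largest eigenvalue.

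\begin{proposition}\label{prop:harnack}
Uniformly for $A$ in a compact set of admissible tuples, $V\ge cv$ and $W\ge cv$. Moreover, $\|p_j\|\le\ell_j(C)$ for $j\notin I$.
\end{proposition}

\begin{proof}
For $i\in I$ we have $\Ss_i\le C$. Since $p_i'\le1-p_j'$ for $j\neq i$, it follows that
\begin{equation}\label{eq:good}
a_i^*a_i\le Cp_i'(1-p_i')\le C(1-p_j')\qquad(i\in I,\ 0\le j\le N).
\end{equation}
Equivalently, $\beta_j\ge cA_i^*VA_i$. As $\sum_{i\in I}A_i=1$, this also gives $\beta_j\ge cV$.

Suppose that $\ev_1(V)/\ev_d(V)\to\infty$ along a sequence of triples $(A,\ee,n)$. Passing to a subsequence, we find $k<d$ such that $t_0=\ev_{k+1}(V)$ satisfies $V\ge ct_0$ and $\ev_k(V)/t_0\to\infty$. Choose
\[
t_0\ll t_1\ll t_2\ll\ev_k(V),
\]
where $\ll$ means that the ratio tends to zero. Let $E$ project onto the top $k$ eigenvectors of $V$. For a positive definite matrix $Z$ put
\[
K_i(Z)=A_i^*(\alpha_i+Z)^{-1}A_i,\quad x_i(Z)=\beta_i^{-1/2}K_i(Z)\beta_i^{-1/2},\quad f_i(Z)=\Tr\ell_i(x_i(Z)).
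\]
We shall obtain incompatible bounds on $\sum_if_i(1/t_1)$.

\emph{Step 1: a lower bound.} The map $B\mapsto(B^{-1}+Z)^{-1}$ is operator concave. By \eqref{eq:VW} and Jensen's inequality,
\[
f_i(Z)=d-\int\Tr\big[(\alpha_i+Z)(\alpha_i+Z+sA_i\beta_i^{-1}A_i^*)^{-1}\big]d\nu_i\ge\Tr\big[\Sigma_i(V^{-1}+Z)^{-1}\big].
\]
If $Z=E/t'+E^\perp/t$, then $(V^{-1}+Z)^{-1}\ge(1+t_0/t)^{-1}VE^\perp$. Also $\ee t_0\le t_0/\ev_k(V)\to0$. Hence
\begin{equation}\label{eq:low}
f_i(Z)\ge\Tr(p_iE^\perp)-dt_0/t,\qquad\sum_i\Tr(p_iE^\perp)=d-k-o(1).
\end{equation}

\emph{Step 2: an upper bound.} Suppose that $\beta_i\ge B>0$ for all $i$ and that $t\ll\ev_m(B)$. We claim that
\begin{equation}\label{eq:up}
\limsup\sum_if_i(1/t)\le d-m .
\end{equation}
Fix $R>0$ and $0<\delta<1$, and define $\Gamma_i$ by
\[
(\beta_i+\Gamma_i)^{-1}=\int\big(\beta_i+\min(s,R)K_i(1/t)\big)^{-1}d\nu_i(s).
\]
Then $0\le\Gamma_i\le RK_i(1/t)\le CRt$, and $\Gamma_i\le\Sigma_i'$ by \eqref{eq:VW}. Put $\Gamma=\sum\Gamma_i$. By \eqref{eq:norm}, $\beta_i+\Gamma_i\ge\Gamma$, and so $\beta_i+\Gamma_i\ge(1-\delta)\Gamma+\delta B$. Therefore
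\[
\sum_if_i(1/t)-d\sum_i\nu_i^\infty((R,\infty))\le\sum_i\Tr\big[\Gamma_i(\beta_i+\Gamma_i)^{-1}\big]\le\Tr\big[\Gamma((1-\delta)\Gamma+\delta B)^{-1}\big].
\]
The last trace is increasing in $\Gamma$. Replacing $\Gamma$ by the scalar $CRt$ bounds it by $(d-m)/(1-\delta)+o(1)$. Letting $\delta\to0$ and $R\to\infty$ proves \eqref{eq:up}.

Taking $B=cV$ and $m=k$, and comparing with \eqref{eq:low}, we get
\begin{equation}\label{eq:tight}
f_i(1/t_2)=\Tr(p_iE^\perp)+o(1)\quad\text{for each }i.
\end{equation}

\emph{Step 3: $x_j(1/t_2)$ is bounded for $j\notin I$.} Suppose that its norm tends to infinity along a subsequence. Then $\ell_j(\|x_j(1/t_2)\|)\to\bar p_j$. Take $Z=E/t_0+E^\perp/t$ with $t_0\le t\le t_2$. Each eigenvalue of $x_j(Z)$ is at most the corresponding eigenvalue of $x_j(1/t_2)$. Keeping only the largest ones and using \eqref{eq:low} and \eqref{eq:tight}, we obtain
\begin{equation}\label{eq:gain}
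\int_{s>0}\frac{d\nu_j^\infty(s)}{1+s\|x_j(Z)\|}\le\bar p_j-\ell_j(\|x_j(Z)\|)\le f_j(1/t_2)-f_j(Z)+o(1)\le\frac{dt_0}t+o(1).
\end{equation}
Recall that $\beta_j\ge ct_0$.

If $\ker X_j=0$, take $t=Rt_0$ with $R\ge1$ fixed. Then $\|x_j(Z)\|\le CR$, so $\int R(1+CRs)^{-1}d\nu_j^\infty\le d$. Letting $R\to\infty$ contradicts $\mom_{-2}(X_j)=\infty$.

If $\ker X_j\ne0$, then \eqref{eq:VW} gives $\alpha_j\ge\nu_j(\{0\})V^{-1}$. Hence $\alpha_j+Z\ge c/t_0$ and $\|x_j(Z)\|\le C$. This contradicts \eqref{eq:gain} for $t=t_1$.

\emph{Step 4: the contradiction.} Let $j\notin I$, and evaluate $K_j$ and $x_j$ at $1/t_2$. Step 3 says that $\beta_j\ge cK_j$. By \eqref{eq:VW}, $W\le\beta_j^{-1/2}(1-\ell_j(x_j))\beta_j^{-1/2}$. Since $\ell_j(x)\ge cx$ on bounded intervals, we get $\Sigma_j'\ge\beta_j^{1/2}\ell_j(x_j)\beta_j^{1/2}\ge cK_j$. Thus $\beta_i\ge cK_j$ for every $i$. As $\alpha_j\le V^{-1}$, we also have $K_j\ge\frac12t_2A_j^*EA_j$. Using \eqref{eq:good} for the indices in $I$, we conclude that every $\beta_i$ dominates
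\[
B=c\Big(V+t_2\sum_{j=0}^NA_j^*EA_j\Big).
\]
The range of $\sum A_j^*EA_j$ is $\sum A_j^*E\CC^d$. By admissibility it strictly contains $E\CC^d$. Compactness then gives $\ev_{k+1}(B)\ge ct_2$. Now \eqref{eq:up}, with $t=t_1$ and $m=k+1$, contradicts \eqref{eq:low}.

This proves $V\ge cv$, and the same argument for $L^*$ gives $W\ge cv$. Since $\sum_{i\in I}a_i=V^{1/2}W^{1/2}$, \eqref{eq:good} now yields
\[
\theta_j(p_j')=a_j^*a_j\le Cv^2\le C\sum_{i\in I}a_i^*a_i\le C(1-p_j').
\]
So every eigenvalue $\ell_j(x)$ of every $p_j'$ satisfies
\begin{equation}\label{eq:unsat}
x(1-\ell_j(x))=\int\frac x{1+xs}\,d\nu_j(s)\le C .
\end{equation}
The integral is increasing in $x$ and is at least the same integral for $\nu_j^\infty$. For $j\notin I$ the latter tends to infinity with $x$. Hence $x\le C$.
\end{proof}

\subsection{The complex Hessian of the potential}

By \eqref{eq:norm}, for each $i$ there are two orthonormal bases in which $p_i$ and $p_i'$ equal $\mathrm{diag}(\pi_k)$ and $a_i=\mathrm{diag}(\theta_i(\pi_k)^{1/2})$. We suppress the dependence of $\pi_k$ on $i$. For $\xi=(\xi_i)\in M_d^{N+1}$, let $\xi_{i,kl}$ be the entries of $\xi_i$ in the same pair of bases as $a_i$. Write $f^{[1]}$ for the divided difference of $f$, and let $\Theta_i$ multiply $\xi_{i,kl}$ by $\theta_i^{[1]}(\pi_k,\pi_l)$. Put $\eta=\sum a_i\xi_i^*$ and $\eta'=\sum a_i^*\xi_i$, and define
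\[
(M\xi)_i=\Theta_i\xi_i+\eta^*(\ee V)^{-1}a_i+a_i(\ee W)^{-1}\eta' .
\]
In the Hilbert--Schmidt inner product,
\begin{equation}\label{eq:M}
\langle M\xi,\xi\rangle=\sum_{i,k,l}\theta_i^{[1]}(\pi_k,\pi_l)|\xi_{i,kl}|^2+\Tr\big[\eta^*(\ee V)^{-1}\eta\big]+\Tr\big[\eta'^*(\ee W)^{-1}\eta'\big].
\end{equation}

\begin{lemma}\label{lem:levi}
The operator $M$ is positive definite. Let $A(\lambda)$ be holomorphic with derivative $\dot A$, and put $\dot a_i=V^{1/2}\dot A_iW^{1/2}$. Then
\[
\partial\bar\partial\,\Phi_\ee(A(\lambda))=\langle M^{-1}\dot a,\dot a\rangle=\sup_{\xi\ne0}\frac{|\langle\dot a,\xi\rangle|^2}{\langle M\xi,\xi\rangle}.
\]
\end{lemma}

\begin{proof}
Put $\xi_i=V^{-1/2}(\bar\partial G_i)^*W^{-1/2}$. At a fixed $A$ this depends linearly on $\dot a$, say $\xi=Q\dot a$. Since $\partial\Phi_\ee=\sum\Tr(\dot A_iG_i)$, we have $\partial\bar\partial\Phi_\ee=\langle\dot a,Q\dot a\rangle$. Thus $Q\ge0$ by \eqref{eq:psh}.

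Applying $\bar\partial$ to \eqref{eq:res} gives
\[
V^{-1/2}(\bar\partial V)V^{-1/2}=-(\ee V)^{-1}\eta,\qquad W^{-1/2}(\bar\partial W)W^{-1/2}=-\eta'^*(\ee W)^{-1}.
\]
The derivative of $g\mapsto g(a_ig)^{m-1}$ at $g_i$ in the direction $\xi_i^*$ is $\sum_{r=0}^{m-1}(p_i')^r\xi_i^*p_i^{m-1-r}$. By polynomial approximation, the derivative of $g\mapsto g\psi_i(a_ig)$ is therefore $(\Theta_i\xi_i)^*$. Apply $\bar\partial$ to \eqref{eq:dyson}, and multiply by $W^{-1/2}$ on the left and $V^{-1/2}$ on the right. The result is
\[
\dot a_i^*-\eta'^*(\ee W)^{-1}a_i^*-a_i^*(\ee V)^{-1}\eta=(\Theta_i\xi_i)^* .
\]
Taking adjoints gives $MQ\dot a=\dot a$ for every $\dot a$. Hence $Q$ is invertible and $M=Q^{-1}>0$.
\end{proof}

We call a holomorphic family $A(\lambda)$ \emph{moving} if $\frac d{d\lambda}\Tr A_w(\lambda)$ has no zeros for some word $w$.

\begin{proposition}\label{prop:bounds}
Let $A(\lambda)$ be a holomorphic family of admissible tuples. The following hold locally uniformly in $\lambda$.
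\begin{enumerate}
\item If the family is moving, then $\partial\bar\partial\Phi_\ee\ge cv^2$.
\item If $I=\{0\}$ and each $A_j(\lambda)$ has constant rank, then $\partial\bar\partial\Phi_\ee\le C$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\mathcal T_A=\{(bA_i+A_ib')_i\colon b,b'\in M_d\}$. If $\dot A=(bA_i+A_ib')_i$, then summing over $I$ gives $b'=-b$, and all traces of words have derivative zero. Hence $\dot A\notin\mathcal T_A$. The same summation and Schur's lemma show that $\dim\mathcal T_A=2d^2-1$. So $\dist(\dot A,\mathcal T_A)$ is continuous and positive.

Let $\xi$ be the projection of $\dot a$ onto the orthogonal complement of $\mathcal T_a=V^{1/2}\mathcal T_AW^{1/2}$. Then $\eta=\eta'=0$, and $\|\xi\|\ge cv$ by Proposition~\ref{prop:harnack}. Since $\ell_i'(x)\ge c(1+x)^{-2}$, \eqref{eq:unsat} gives
\[
\theta_i'(\ell_i(x))\le\frac{(1-\ell_i(x))^2}{\ell_i'(x)}\le C\qquad\text{whenever }\ell_i(x)\le\|p_i\|.
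\]
Thus $\langle M\xi,\xi\rangle\le C\|\xi\|^2$, and Lemma~\ref{lem:levi} gives the claim.

(2) Let $\xi$ be arbitrary and put $\eta_i=a_i\xi_i^*$, whose range lies in that of $p_i$. We have $\eta_i=\eta-\sum_{j\neq i}\eta_j$ and $1-p_i=\ee V+\sum_{j\ne i}p_j$. The operator Cauchy--Schwarz inequality, with inverses taken on ranges, gives
\[
\eta_i^*(1-p_i)^{-1}\eta_i\le\eta^*(\ee V)^{-1}\eta+\sum_{j\ne i}\eta_j^*p_j^{-1}\eta_j .
\]
Take the trace against $p_i$ and sum over $i$. Since $\sum p_i\le1$,
\begin{align*}
\Tr\big[\eta^*(\ee V)^{-1}\eta\big]&\ge\sum_i\Tr\big[p_i\eta_i^*(1-p_i)^{-1}\eta_i-(1-p_i)\eta_i^*p_i^{-1}\eta_i\big]\\
&\ge-\sum_{i,k,l}\Ss_i(\pi_l)(1-\pi_k-\pi_l)|\xi_{i,kl}|^2 .
\end{align*}
The last trace in \eqref{eq:M} satisfies the same bound with $\Ss_i(\pi_k)$ in place of $\Ss_i(\pi_l)$. Both traces are nonnegative, so we may use half of each bound. The product rule for the divided difference of $\theta_i=p(1-p)\Ss_i$ then leaves
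\begin{equation}\label{eq:coerc}
\langle M\xi,\xi\rangle\ge\frac12\sum_{i,k,l}\big(\pi_k(1-\pi_k)+\pi_l(1-\pi_l)\big)\,\Ss_i^{[1]}(\pi_k,\pi_l)\,|\xi_{i,kl}|^2 .
\end{equation}

For $j\ge1$ there are $0<s_1<s_2\le1$ such that $\nu_j$ gives mass at least $c$ to both $[0,s_1]$ and $[s_2,\infty)$. For $0<x\le C$, the ratio of the values of $xs/(1+xs)$ at $s_1$ and $s_2$ is at most $1-c$. Hence $\mathrm{Var}\ge cp^2$ in \eqref{eq:logS}. By Proposition~\ref{prop:harnack}, $(\log\Ss_j)'\ge c$ on $[0,\|p_j\|]$. It follows that $\Ss_j^{[1]}(\pi_k,\pi_l)\ge c\max(\Ss_j(\pi_k),\Ss_j(\pi_l))$, and \eqref{eq:coerc} gives
\[
\langle M\xi,\xi\rangle\ge c\sum_{j\ge1}\big(\|a_j\xi_j^*\|_{\rm HS}^2+\|a_j^*\xi_j\|_{\rm HS}^2\big).
\]
Now $\dot A_0=0$, and constant rank gives $\dot A_j=b_jA_j+A_jb_j'$ with locally bounded $b_j,b_j'$. The matrices $V^{1/2}b_jV^{-1/2}$ and $W^{-1/2}b_j'W^{1/2}$ are bounded by Proposition~\ref{prop:harnack}. Therefore $|\langle\dot a,\xi\rangle|^2\le C\langle M\xi,\xi\rangle$.
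\end{proof}

\subsection{Invertibility}

In this subsection the $X_i$ are bounded from the start, and $n$ is so large that truncation has no effect. For circular elements and for Haar unitaries, statements of the following type are due to Miyagawa \cite{Mi}.

\begin{lemma}\label{lem:L2}
Suppose that $X_i$ is invertible for every $i\in I$. If $A$ is admissible and $\mom_{-2}(L_A)<\infty$, then $L_A$ is invertible.
\end{lemma}

\begin{proof}
As $\ee\to0$, the matrices $V/\ee$ and $W/\ee$ have positive definite limits $V_0$ and $W_0$. Thus $a_i/\ee\to\bar a_i=V_0^{1/2}A_iW_0^{1/2}$. Since $\theta_i(p)\ge p(1-p)/\mom_2(X_i)$, the eigenvalues of $p_i$ approach $\{0,1\}$. For $i\notin I$ they approach $0$, by Proposition~\ref{prop:harnack}. Along a subsequence, $p_i$ and $p_i'$ converge to projections $e_i$ and $e_i'$ of equal rank. These satisfy $\sum e_i=\sum e_i'=1$ and $e_i\bar a_i=\bar a_ie_i'$. Put $D_i=e_i\bar a_i$ and $C_i=(1-e_i)\bar a_i$.

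Let $e_i^\ee$ be the spectral projection of $p_i$ for $(1/2,1)$. By \eqref{eq:norm} and the end values of $\Ss_i$,
\[
\ee^{-2}e_i^\ee(1-p_i)\to\frac{D_iD_i^*}{\mom_{-2}(X_i)}\quad(i\in I),\qquad\ee^{-2}(1-e_j^\ee)p_j\to\mom_2(X_j)C_jC_j^* .
\]
Compress the inequality $1-p_i\ge\ee V+\sum_{j\ne i}(1-e_j^\ee)p_j$ by $e_i^\ee$, and divide by $\ee^2$. As $e_iC_i=0$, the limit is
\begin{equation}\label{eq:split}
\frac{D_iD_i^*}{\mom_{-2}(X_i)}\ge e_i\Big(V_0+\sum_j\mom_2(X_j)C_jC_j^*\Big)e_i\qquad(i\in I).
\end{equation}
So $D_i$ maps $e_i'\CC^d$ bijectively onto $e_i\CC^d$. Let $D_i^-$ be its inverse, extended by zero. Then $\mathcal D=\sum_{i\in I}D_i\otimes X_i$ has the bounded inverse $\sum_{i\in I}D_i^-\otimes X_i^{-1}$. With $\mathcal C=\sum C_j\otimes X_j$ we have $V_0^{1/2}LW_0^{1/2}=\mathcal D+\mathcal C$.

Since $D_i^-C_i=C_iD_i^-=0$, the power $(\mathcal D^{-1}\mathcal C)^m$ involves only words $X_{i_1}^{-1}X_{j_1}\cdots X_{i_m}^{-1}X_{j_m}$ with distinct consecutive indices. All their letters are centered. Lemma~\ref{lem:haag}, applied entrywise, gives $\|(\mathcal D^{-1}\mathcal C)^m\|^2=O(m^2\Tr\Psi^m(1))$, where
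\[
\Psi(Y)=\sum_{i\in I}\sum_j\mom_{-2}(X_i)\,\mom_2(X_j)\,(D_i^-C_j)Y(D_i^-C_j)^* .
\]
By \eqref{eq:split}, $\|\Psi(1)\|<1$. So $\mathcal D^{-1}\mathcal C$ has spectral radius less than $1$, and $L$ is invertible.
\end{proof}

\begin{proposition}\label{prop:harm}
Suppose that $X_i$ is invertible for every $i\in I$. Let $A(\lambda)$ be a moving family of admissible tuples. If $\Phi_0(A(\lambda))$ is harmonic near $\lambda_0$, then $L_{A(\lambda_0)}$ is invertible.
\end{proposition}

\begin{proof}
On a small closed disc $|\lambda-\lambda_0|\le r$ put $U(\lambda,\ee)=\Phi_\ee-\Phi_0$. By Dini's theorem, $U\to0$ uniformly as $\ee\to0$. By Proposition~\ref{prop:bounds}(1), $\partial\bar\partial U\ge c(\partial_\ee U)^2$.

We use the classical Keller--Osserman barrier $\chi=R(r^2-|\lambda-\lambda_0|^2)^{-2}$. For large $R$ it satisfies $\partial\bar\partial\chi\le6r^2\chi^2/R<4c\chi^2$. Suppose that $U-\ee^2\chi$ is positive somewhere with $0<\ee\le1$. Then it attains a positive maximum with $\lambda$ in the open disc and $0<\ee\le1$. At that point
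\[
\partial_\ee U\ge2\ee\chi,\qquad\partial\bar\partial U\le\ee^2\partial\bar\partial\chi<4c\ee^2\chi^2,
\]
which is impossible. Hence $\Tr\EE\log(1+\ee^2|L|^{-2})=U\le\ee^2\chi$. Dividing by $\ee^2$ and letting $\ee\to0$ gives $\mom_{-2}(L)<\infty$. Now apply Lemma~\ref{lem:L2}.
\end{proof}

\section{Analysis of the support for arbitrary polynomials}\label{sec:support}

\subsection{Reduction to irreducible pencils}\label{sec:lin}

Let $T$ be a $k\times k$ matrix of polynomials in nonzero $*$-free $R$-diagonal elements $X_1,\dots,X_N\in\log^+(\MM)$. In the bounded case we also allow the inverses of the invertible $X_j$.

We can write $T=b\Lambda(X)^{-1}b'$, where $b,b'$ are scalar matrices and $\Lambda(x)$ is an upper triangular affine pencil. Each diagonal entry of $\Lambda$ is $1$, or a variable whose inverse occurs in $T$. Indeed, such a representation is immediate for $1$, $x_j$ and $x_j^{-1}$. Direct sums handle sums and matrices, and the pencil $\left(\begin{smallmatrix}\Lambda_1&-b_1'b_2\\0&\Lambda_2\end{smallmatrix}\right)$ handles products. Put
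\begin{equation}\label{eq:schur}
\widehat A_0(\lambda)+\sum_{j\ge1}\widehat A_j\otimes X_j=\begin{pmatrix}\lambda&b\\b'&\Lambda\end{pmatrix}=\begin{pmatrix}1&b\Lambda^{-1}\\0&1\end{pmatrix}\begin{pmatrix}\lambda-T&0\\0&\Lambda\end{pmatrix}\begin{pmatrix}1&0\\\Lambda^{-1}b'&1\end{pmatrix}.
\end{equation}
Multiply on the left by a new free Haar unitary $X_0$. The unitaries $X_0,X_0u_1,\dots,X_0u_N$ are again free Haar unitaries. So the product has the $*$-distribution of $L_{\widehat A}$.

The determinant of $J(\lambda)=\sum_{i\in I}\widehat A_i(\lambda)$ is a monic polynomial of degree $k$. Off its zeros define $A_i=J^{-1}\widehat A_i$, so that $\sum_{i\in I}A_i=1$. With $\Phi_0$ formed from the untruncated elements,
\begin{equation}\label{eq:pot}
2k\log\Delta(\lambda-T)=\Phi_0(A(\lambda))+\log|\det J(\lambda)|^2+\text{const}.
\end{equation}
In the bounded case, $\lambda-T$ is invertible if and only if $L_{A(\lambda)}$ is.

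Over the algebraic closure of $\CC(\lambda)$, the tuple $A$ is similar to a block triangular tuple with irreducible diagonal blocks. By Burnside's theorem, the words in each block span the full matrix algebra. The finitely many algebraic functions involved are meromorphic on one compact connected Riemann surface. Discarding branch points, poles, and zeros of finitely many such functions, we obtain a finite set $\mathcal Z\subset\CC$, containing the zeros of $\det J$, with the following properties.
\begin{enumerate}
\item[(a)] Near each point outside $\mathcal Z$, every diagonal block $B(\lambda)$ is holomorphic and admissible, and each $B_j(\lambda)$ has constant rank. Moreover, $\Phi_0(A)=\sum_B\Phi_0(B)$.
\item[(b)] Each block is either moving off $\mathcal Z$, or \emph{constant}, meaning that every $\Tr B_w$ is constant. All values of a constant block are similar, because an irreducible tuple is determined up to similarity by these traces.
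\end{enumerate}
Each function $\Phi_0(B(\lambda))$ is subharmonic by Lemma~\ref{lem:trunc} and \eqref{eq:pot}.

\subsection{Coincidence of the support and the spectrum}

\begin{theorem}\label{thm:spec}
Let $X_1,\dots,X_N\in\MM$ be $*$-free and $R$-diagonal. Let $\mathcal A$ be the unital algebra generated by the $X_j$ and by the inverses of those that are invertible in $\MM$. The following are equivalent:
\begin{enumerate}
\item $\supp(\mu_T)=\spec(T)$ for all $k\ge1$ and all $T\in M_k(\mathcal A)$;
\item $\supp(\mu_{X_j})=\spec(X_j)$ for every $j$;
\item every $X_j$ is invertible or satisfies $\mom_{-2}(X_j)=\infty$.
\end{enumerate}
In particular, (1) holds if each $X_j$ is freely infinitely divisible or a Haar unitary.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:HL} and~\ref{thm:KPZ}, only (3)$\Rightarrow$(1) needs proof. We may assume that no $X_j$ is zero. Let $\lambda_0\notin\supp(\mu_T)\cup\mathcal Z$. By \eqref{eq:pot}, the subharmonic functions $\Phi_0(B(\lambda))$ have a harmonic sum near $\lambda_0$. So each of them is harmonic there.

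For a moving block, $L_{B(\lambda_0)}$ is invertible by Proposition~\ref{prop:harm}. For a constant block, $L_{B(\lambda_0)}$ is similar to $L_{B(\lambda)}$ with $|\lambda|$ large, and the latter is invertible because $L_{A(\lambda)}$ is. Hence $\lambda_0\notin\spec(T)$.

Thus $\spec(T)\setminus\supp(\mu_T)$ is finite, and each of its points is isolated in $\spec(T)$. At an isolated point $\lambda$ of the spectrum, the Riesz idempotent has a nonzero invariant range projection $e\in M_k(\MM)$. The compression $eTe$ has spectrum $\{\lambda\}$ in the corner algebra, so $\mu_T(\{\lambda\})>0$. The difference is therefore empty.
\end{proof}

\begin{remark}
Adjoints cannot be added to $\mathcal A$. Let $X=uh$, where $h^2$ has density $3(s-1)^2$ on $[1,2]$. Then $X$ is invertible. However, $X(X^*X-1)$ is $R$-diagonal, is not invertible, and has finite $\mom_{-2}$.
\end{remark}

\subsection{Support and absolute continuity in the unbounded case}

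Let $P$ be a scalar polynomial in which each of $x_1,\dots,x_N$ occurs, where $N\ge1$. After a translation we assume $P(0)=0$. For $\lambda\ne0$, expand $(\lambda-P)^{-1}=\sum_wq_w(\lambda)x_w$ as a formal power series. With the convention $0\cdot\infty=0$, define
\[
K_P=\{0\}\cup\Big\{\lambda\neq0\colon\sum_{w=j_1\cdots j_m}|q_w(\lambda)|^2\,\mom_2(X_{j_1})\cdots\mom_2(X_{j_m})=\infty\Big\}.
\]

\begin{theorem}\label{thm:ac}
Let $X_1,\dots,X_N\in\log^+(\MM)$ be nonzero, $*$-free and $R$-diagonal, with $\mom_{-2}(X_j)=\infty$ for all $j$. This holds, for example, if they are freely infinitely divisible. Let $T=P(X)$.
\begin{enumerate}
\item $\supp(\mu_T)=K_P$. This set is $\CC$ if some $\mom_2(X_j)$ is infinite, and is compact otherwise.
\item On $\CC\setminus\{0\}$, $\mu_T$ and Lebesgue measure on $K_P$ are mutually absolutely continuous. The density is locally bounded outside a finite set.
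\item If $\ker X_j=0$ for all $j$, then $\mu_T(\{0\})=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Section~\ref{sec:lin}. Here $I=\{0\}$, $A_0=1$ and $\det J=\lambda$. By block inversion, $A_1,\dots,A_N$ are affine in $z=1/\lambda$ and strictly upper triangular at $z=0$. Let $D$ be their size.

\emph{Absolute continuity.} Apply Proposition~\ref{prop:bounds}(2) to each block. Let $n\to\infty$ using Lemma~\ref{lem:trunc}, and then let $\ee\to0$. This shows that $\mu_T$ has a locally bounded density off $\mathcal Z$. The Brown measure of $\mathcal C=\sum_{j\ge1}A_j\otimes X_j$ is rotation invariant, so
\begin{equation}\label{eq:jensen}
\Phi_0(A)=2D\log\Delta(1+\mathcal C)=2D\int\log^+|\zeta|\,d\mu_{\mathcal C}(\zeta)\ge0 .
\end{equation}
The potential of $\mu_T$ is therefore finite at each $\lambda\ne0$, and no such point is an atom.

\emph{Positivity.} For $t\in(0,\infty)^N$, let $\rho_t(\lambda)$ be the spectral radius of the positive map $\Psi(Y)=\sum_{j\ge1}t_jA_jYA_j^*$. It is continuous in $(t,z)$ and vanishes at $z=0$. We claim:
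\begin{itemize}
\item[$(*)$] If $\lambda_0\notin\mathcal Z$, $t_j<\mom_2(X_j)$ for all $j$, and $\rho_t(\lambda_0)>1$, then the density is bounded below by a positive constant near $\lambda_0$.
\end{itemize}
By triangularity and the Cauchy--Schwarz inequality, $\rho_t$ is the largest of the spectral radii of the corresponding maps $\Psi_B$ for the diagonal blocks. Choose $B$ with radius greater than $1$ at $\lambda_0$. This block is moving, since $\rho_t(\lambda)\to0$ at infinity. By Proposition~\ref{prop:bounds}(1) and Lemma~\ref{lem:trunc}, it suffices to bound $v$ below for this block when $\lambda$ is near $\lambda_0$, $\ee$ is small and $n$ is large.

Otherwise $v\to0$ along a sequence with $\lambda\to\lambda_0$, $\ee\to0$ and $n\to\infty$. Then $\theta_j(p_j)=a_ja_j^*\to0$. For $j\ge1$, each eigenvalue $p=\ell_j(x)$ of $p_j$ has $x\le C$ and $x(1-p)^2\to0$. So $x\to0$ and $p\to0$. By Fatou's lemma, eventually
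\[
\frac p{\theta_j(p)}\ge\int\frac s{1+xs}\,d\nu_j(s)\ge t_j .
\]
Thus $p_j\ge t_ja_ja_j^*$, while $p_0=1-\ee V-\sum_{j\ge1}p_j\to1$. It follows that
\[
a_0a_0^*=p_0(1-p_0)\ge(1-o(1))\sum_{j\ge1}t_ja_ja_j^* .
\]
This says $W\ge(1-o(1))\Psi_B(W)$. The spectral radius of $\Psi_B$ at $\lambda_0$ is then at most $1$, a contradiction. This proves $(*)$.

\emph{The case $\mom_2(X_j)=\infty$.} Formal power series form a domain, so the degree in $x_j$ is additive where it is finite. Hence $(\lambda-P)^{-1}$ has unbounded degree in $x_j$, and $K_P=\CC$. By \eqref{eq:schur}, this series is an entry of $(1+\sum A_ix_i)^{-1}J^{-1}$. Let $\lambda\notin\mathcal Z$. If $B_j=0$ in every diagonal block, then $A_w=0$ whenever $w$ contains $j$ at least $D$ times, which is impossible. So $B_j\ne0$ for some block. Since its words span the matrix algebra, $\Tr B_w\neq0$ for a word $w$ containing $j$. If $r>0$ is the spectral radius of $B_w$, then $\rho_t^{|w|}\ge t_wr^2$. This exceeds $1$ for large $t_j$, so $(*)$ applies at every point outside $\mathcal Z$. This proves (1) and (2) in this case.

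\emph{The case of finite second moments.} Take $t_j=\mom_2(X_j)$ and write $\rho=\rho_t$. We have $\sum_wt_w\|A_w\|_{\rm HS}^2=\sum_m\Tr\Psi^m(1)$, which is finite if and only if $\rho<1$. All factors in \eqref{eq:schur} other than $\lambda-T$ are polynomial with polynomial inverses. Multiplication by a polynomial preserves weighted square summability of the coefficients. Hence $K_P=\{0\}\cup\{\rho\ge1\}$, which is compact.

For bounded inputs, the moment--cumulant formula shows that the $X_w$ are orthogonal with $\|X_w\|_2^2=t_w$. By truncation and Fatou's lemma, $\|\mathcal C^m\|_2^2\le\Tr\Psi^m(1)$ in general. If $\rho<1$, then \eqref{eq:weyl} and \eqref{eq:jensen} give $\Phi_0=0$. So $\mu_T$ vanishes on the open set $\{\rho<1\}$. On $\{\rho>1\}\setminus\mathcal Z$ the density is positive, by $(*)$ with slightly smaller weights.

By the Perron--Frobenius theorem, $\{\rho=1\}$ lies in the zero set of $\det(1-\Psi)$. This is a polynomial in $z,\bar z$ equal to $1$ at $z=0$, so $\{\rho=1\}$ is a null set. This proves (2).

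It remains to show that $\{\rho>1\}$ is dense in $K_P$. The function $\rho$ is subharmonic in $z\in\CC$. Indeed, it is the decreasing limit, along powers of two, of the log-subharmonic functions $(\sum_{|w|=m}t_w\|A_w\|_{\rm HS}^2)^{1/m}$. By the maximum principle, every point of the null set $\{\rho=1\}$ is a limit of points with $\rho>1$. If $\rho$ were bounded, it would be constant and hence zero. Then $\Psi$ would be nilpotent and $(\lambda-P)^{-1}$ would be a polynomial, which is false. So $\rho>1$ at points arbitrarily close to $\lambda=0$. This proves (1).

\emph{The origin.} Let $P_m$ be the nonzero homogeneous part of $P$ of lowest degree. By Theorem~\ref{thm:fid}, $T_m=P_m(X)$ is $R$-diagonal. For $r>0$, the function $\zeta\mapsto\log\Delta(r-\zeta^{-m}P(\zeta X))$ is subharmonic. It equals $\log\Delta(r\zeta^m-T)$ when $|\zeta|=1$. Comparing its mean on the unit circle with its value at $0$ gives
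\[
\int\log\max(r,|\lambda|)\,d\mu_T(\lambda)\ge\int\log\max(r,|\lambda|)\,d\mu_{T_m}(\lambda).
\]
Dividing by $\log r$ and letting $r\to0$, we get $\mu_T(\{0\})\le\mu_{T_m}(\{0\})=\tau(\ker T_m)$.

Let $T'$ be obtained from $T_m$ by taking the $k$-th letter of each monomial from the $k$-th of $m$ free copies of $X$. In a partition contributing to a $*$-moment of $T_m$, consecutive elements of a block enclose equally many starred and unstarred letters. They therefore occupy the same position in their monomials. So $|T_m|$ and $|T'|$ have the same law for bounded inputs, and by truncation for all inputs.

We show by induction on $m$ that $\ker T'=0$. Grouping by the first letter, write $T'=uB+B'$, where $B$ is injective by induction and $u$ is a Haar unitary $*$-free from $\{B,B'\}$. The kernels of $\zeta uB+B'$, $|\zeta|=1$, all have the same trace. They are eigenspaces of the affiliated operator $(uB)^{-1}B'$ for distinct eigenvalues, so their traces sum to at most $1$. Hence they are zero, which proves (3).
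\end{proof}

\begin{remark}
Suppose that $P$ is group-homogeneous, that the $X_j\in\log^+(\MM)$ are injective and freely infinitely divisible, and that some $\mom_2(X_j)$ is infinite. By Theorems~\ref{thm:fid}, \ref{thm:ac} and~\ref{thm:HL}, $T$ is an injective, freely infinitely divisible $R$-diagonal element with $\mom_2(T)=\infty$. By \cite[Theorem 5.6]{KPZ} it has property (H): its sum with any $*$-free element of $\log^+(\MM)$ has an absolutely continuous Brown measure with positive density.
\end{remark}

\end{document}
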